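\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{{\bf x}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{Oscillating parameters attain the H\"ollig--Koch exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rababah, and H\"ollig and Koch, conjectured that on a generic infinitesimal arc in $\R^n$, a real polynomial curve of degree $d$ with a freely chosen parameter approximates as well as an ordinary polynomial of degree about $nd/(n-1)$. We prove that this gain holds on every analytic arc of fixed length as $d\to\infty$. Bernstein's error bound $\rho^{-d}$ improves to $\rho^{-nd/(n-1)}$, and to $\rho^{-2d}$ in the plane, with no assumption of genericity, convexity or regularity. This exponent is exact for almost every arc. We also prove that splines of degree $d$ with $N$ pieces approximate every regular $C^{2d-1}$ plane curve to within $O(N^{-(2d-1)})$, whatever its inflections, and that no lower degree does so.
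\end{abstract}
\maketitle

\section{Introduction}
Let $\Gamma:[-1,1]\to\R^n$ be an arc, with $n\ge2$. We wish to approximate it by the image of a real polynomial map
$$t\mapsto\x(t)=(x_1(t),\ldots,x_n(t))$$
of degree at most $d$. As only the images matter, we may compare $\x$ with any reparametrization $\Gamma\circ\sigma$. Such curves have $n(d+1)-2$ parameters, and a point imposes $n-1$ conditions. One therefore expects to match $d+1+\lfloor\frac{d-1}{n-1}\rfloor$ points of the arc in place of $d+1$, so that the degree is in effect multiplied by
$$\kappa:=\frac{n}{n-1}.$$
We show that real curves achieve this gain on every analytic arc (Theorem \ref{Thm:Main}), on every closed analytic curve (Theorem \ref{Thm:Closed}), and at every point of an analytic curve (Corollary \ref{Cor:Osculants}). In the plane they also achieve it in each fixed degree, up to one order, on curves of finite smoothness (Theorem \ref{Thm:Smooth}).

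Rababah \cite{R93,R95} and H\"ollig and Koch \cite{HK} conjectured that this count is the approximation order on a generic shrinking arc. The subject began with the plane cubics of de Boor, H\"ollig and Sabin \cite{BHS}, and further low degrees are treated in \cite{MS,JKKZ}. For arbitrary $d$, Rababah obtained the order $d+1+\lfloor\frac{d+1}{2n-1}\rfloor$. Brysiewicz \cite{B} counted the complex solutions at a point of a generic plane curve by primitive necklaces, and deduced from parity that one is real when $d$ is squarefree. Kozak \cite{K} gives an existence theorem for interpolants of $2d$ convex points in the plane, derives from it the order $2d$ on convex arcs, and leaves the Hermite case open. We use none of these results. Their error estimates concern a fixed degree and an arc shrinking to a nondegenerate point. They do not say whether the interpolants converge on a given arc as the degree grows, and they do not give the predicted order across inflections.

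For a fixed parametrization these questions are answered by the theorems of Bernstein and Jackson. Let $\E_\rho$ be the interior of the ellipse with foci $\pm1$ and sum of semiaxes $\rho>1$. Bernstein's theorem says that the best error in degree $d$ is at most $\rho^{-d+o(d)}$ if and only if $\Gamma$ is holomorphic in $\E_\rho$ \cite[Ch.~8]{T}. Free parametrizations of graphs were introduced by Sendov \cite{S} and studied mainly for piecewise analytic functions; see \cite{Kon}. Parametrizations of closed curves with rapidly decaying Fourier series are sought numerically in \cite{BR}. To our knowledge the effect of a free parameter on Bernstein's exponent has not been determined before. The closest analogue is Parfenov's theorem \cite{P} that rational approximation squares Bernstein's rate along a subsequence of degrees.

Our method is to add to the parameter a small oscillation of frequency about $d/(n-1)$. Its powers carry the higher derivatives of $\Gamma$, and through them tangential corrections act in every direction of $\R^n$. The use of a fast oscillation to gain control in normal directions is in the spirit of Nash \cite{N}. In the plane, the model is the $d$-fold cover of the tangent line, the least primitive of the necklaces in \cite{B}.

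We do not settle the conjecture in its original form. In fixed degree our planar order is one less than the conjectured $2d$, and in growing degree we interpolate $O(\log d)$ fewer points than the count allows. The exponential rate and the least degree stated below are nevertheless exact.

\begin{theorem}\label{Thm:Main}
Let $\Gamma:[-1,1]\to\R^n$ be holomorphic near the closure of $\E_\rho$, with image in no hyperplane. There is a constant $C$ such that for all large $d$ and every integer $1\le\mu\le\kappa d-C\log d$ there are a real polynomial curve $\x$ of degree at most $d$ and an increasing analytic diffeomorphism $\sigma$ of $[-1,1]$ with the following properties.
\begin{enumerate}
\item[(a)] $|\Gamma(\sigma(t))-\x(t)|\le\rho^{-\kappa d}$ for all $t\in[-1,1]$.
\item[(b)] $\x(t)=\Gamma(\sigma(t))$ whenever $\sigma(t)=\cos(\pi l/\mu)$ with $0\le l\le\mu$.
\item[(c)] As $d\to\infty$, $\x\to\Gamma$ and $\sigma\to\mathrm{id}$ in $C^1[-1,1]$.
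\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor:Plane}
Let $g:[-1,1]\to\R$ be holomorphic near the closure of $\E_\rho$. For all large $d$ there are real polynomials $x_1,x_2$ of degree at most $d$ such that $x_1$ maps $[-1,1]$ increasingly onto itself and $|x_2-g(x_1)|\le\rho^{-2d}$ on $[-1,1]$.
\end{corollary}

The exponent cannot be improved, even for the weakest natural notion of error,
$$e_d(\Gamma):=\inf_{\deg\x\le d}\ \max_{s\in[-1,1]}\ \dist(\Gamma(s),\x(\R)).$$

\begin{theorem}\label{Thm:Sharp}
Let $\Gamma_0:[-1,1]\to\R^n$ be holomorphic in $\E_\rho$ and let $\eps_0>0$. Put $\Gamma=\Gamma_0+\eps_0\sum_{k\ge0}\rho^{-k}\xi_kT_k$, where the $T_k$ are the Chebyshev polynomials and the $\xi_k$ are independent and uniform in $[-1,1]^n$. Then almost surely
$$\lim_{d\to\infty}e_d(\Gamma)^{1/d}=\rho^{-n/(n-1)}.$$
\end{theorem}

Our last theorem is the counterpart of Jackson's. With a fixed parameter, its rate requires degree $k-1$.

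\begin{theorem}\label{Thm:Smooth}
Let $3\le k\le 2d-1$ and let $\Gamma:[-1,1]\to\R^2$ be a $C^k$ curve with $\Gamma'$ nowhere zero. There is a constant $C$ such that for every $N\ge1$ there are a continuous curve $\x$, made of at most $N$ polynomial pieces of degree at most $d$, and a homeomorphism $\sigma$ of $[-1,1]$ with
$$\max|\Gamma\circ\sigma-\x|\le CN^{-k}.$$
For odd $k$, the least degree for which this holds for all such $\Gamma$ is $(k+1)/2$.
\end{theorem}

\section{Oscillating parameters}\label{Sec:Osc}
Let $F:\R\to\R^n$ be $2\pi$-periodic and holomorphic in the strip $|\im\theta|<a$, with image in no hyperplane. We construct a change of parameter which opens a long gap in the Fourier series of $F$.

Let $W$ be the matrix with columns $F',F'',\ldots,F^{(n)}$. The components of $F'$ are analytic and linearly independent, so their Wronskian $\det W$ has isolated zeros. Fix $b\in(0,a)$ such that none lies on the line $\im\theta=-b$. Then fix $\beta\in(0,b]$ such that $b+3\beta<a$ and $\det W\ne0$ for $|\im\theta+b|\le\beta$. In this section $C$ denotes constants depending only on $F$, $b$ and $\beta$.

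For a series $f=\sum f_ke^{ik\theta}$ with scalar, vector or matrix coefficients, put
$$\|f\|:=\sum|f_k|e^{b|k|},\qquad\|f\|_+:=\sum|f_k|e^{bk}.$$
Both norms are submultiplicative, and $\|f\|_+\le\|f\|$. The \emph{spectrum} of $f$ is the set of $k$ with $f_k\neq0$, and the norms agree when it is nonnegative. For $J\subseteq\Z$, we write $P_Jf$ for the sum of the terms with $k\in J$. A bar denotes complex conjugation for real $\theta$.

Since $|F_k|\le Ce^{-(b+3\beta)|k|}$ and $|k|^j\le j!\,\beta^{-j}e^{\beta|k|}$, we have
\begin{equation}\label{Eq:Tail}
\|P_{\{|k|\ge L\}}F^{(j)}\|\le Cj!\,\beta^{-j}e^{-\beta L}\qquad(j,L\ge0).
\end{equation}
Hence $F(\theta+u)=\sum_jF^{(j)}u^j/j!$ converges and has norm at most $C$ for scalar $u$ with $\|u\|\le\beta/2$. Its derivative with respect to $u$ is multiplication by $F'(\theta+u)$, which is bounded and Lipschitz in $u$ on this ball. The same holds for the norm $\|\cdot\|_+$.

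Given integers $K\ge1$ and $p\ge4K$, the gap will be
$$J:=J_+\cup(-J_+),\qquad J_+:=\{k:(n-1)p+2K\le k\le np-2K\}.$$
Let $V$ be the space of $\R^n$-valued trigonometric polynomials with spectrum in $J$. If $F$ is even, we include only the even ones. The \emph{oscillation} is
$$u_0:=\zeta+\bar\zeta=2\eta e^{-bp}\sin p\theta,\qquad\text{where }\zeta:=-i\eta e^{-bp}e^{ip\theta}\text{ and }\eta:=\beta/8.$$
It is exponentially small on the real line, although $\|u_0\|=\beta/4$. Note that $\|\zeta^{\pm1}\|_+=\eta^{\pm1}$ and $\|\bar\zeta\|_+=\eta e^{-2bp}$.

\begin{lemma}\label{Lem:Residual}
We have $\|P_JF(\theta+u_0)\|\le Ce^{-2\beta K}$.
\end{lemma}
\begin{proof}
The spectrum of $u_0^j$ lies in $p\Z$, which is at distance at least $2K$ from $J$. So only the terms of $F^{(j)}$ with $|k|\ge2K$ contribute to $P_J(F^{(j)}u_0^j)$. By \eqref{Eq:Tail} the total is at most $\sum_jC\beta^{-j}e^{-2\beta K}(\beta/4)^j$.
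\end{proof}

The next lemma is the key step. A scalar change of parameter, spread over $n$ bands of frequencies, controls all $n$ coordinates in the one band $J$.

\begin{lemma}\label{Lem:Inverse}
There is a linear map $S$ from $V$ to real scalar trigonometric polynomials such that
$$\|SR\|\le C\|R\|\qquad\text{and}\qquad\|P_J\big(F'(\theta+u_0)\,SR\big)-R\|\le Ce^{-\beta K}\|R\|.$$
If $F$ is even, then $SR$ is odd.
\end{lemma}
\begin{proof}
Expand $W^{-1}=\sum M_ke^{ik\theta}$ on the line $\im\theta=-b$. Shifting the line by $\pm\beta$ gives $|M_k|e^{bk}\le Ce^{-\beta|k|}$. So $M:=\sum_{|k|\le K}M_ke^{ik\theta}$ satisfies
\begin{equation}\label{Eq:M}
\|M\|_+\le C,\qquad\|WM-I\|_+\le Ce^{-\beta K}.
\end{equation}
Let $R_+:=P_{J_+}R$. Write $w_0,\ldots,w_{n-1}$ for the components of $MR_+$, and put
$$v:=\sum_{j=0}^{n-1}j!\,\zeta^{-j}w_j.$$
Each $w_j$ has spectrum in $[(n-1)p+K,\,np-K]$. Thus $v$ has spectrum in $[K,\infty)$, and $\|v\|=\|v\|_+\le C\|R\|$. We claim that
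\begin{equation}\label{Eq:Claim}
\|P_J\big(F'(\theta+u_0)v\big)-R_+\|\le Ce^{-\beta K}\|R\|.
\end{equation}

If $k\ge K$ and $k+l<0$, then $|k+l|\le|k|+|l|-2K$. So the negative frequencies of $F'(\theta+u_0)v$ have total norm at most $Ce^{-2bK}\|R\|$.

On $J_+$ we may use the norm $\|\cdot\|_+$. In this norm, replacing $u_0$ by $\zeta$ costs at most $Ce^{-2bp}\|R\|$. Now
$$F'(\theta+\zeta)\,v=\sum_{l\ge0}\sum_{j=0}^{n-1}\frac{j!}{l!}\,F^{(l+1)}\zeta^{l-j}w_j.$$
The terms with $l=j$ add up to $WMR_+$, which by \eqref{Eq:M} is within $Ce^{-\beta K}\|R\|$ of $R_+$. If $l\ne j$, the spectrum of $\zeta^{l-j}w_j$ is at distance at least $3K$ from $J_+$. By \eqref{Eq:Tail}, these terms contribute at most
$$C\sum_{l\ge0}(l+1)(\eta/\beta)^l\,e^{-3\beta K}\|R\|.$$
Since $\beta\le b$ and $p\ge K$, this proves \eqref{Eq:Claim}.

Put $SR:=v+\bar v$. As $F'(\theta+u_0)$ is real and $R=R_++\bar R_+$, the lemma follows from \eqref{Eq:Claim} and its conjugate. If $F$ is even, then $F'(\theta+u_0)$ is odd, and we replace $SR$ by its odd part. This replaces the error by its even part, which is no larger.
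\end{proof}

In the following theorem, the extra term $G$ is there to allow interpolation later.

\begin{theorem}\label{Thm:Gap}
There is a $K_0$, depending only on $F,b,\beta$, with the following property. Let $K\ge K_0$ and $p\ge4K$. For each $\R^n$-valued $G$ with $\|G\|\le e^{-\beta K}$, even if $F$ is even, there is a real trigonometric polynomial $u$ such that
$$P_J\big(F(\theta+u)+G\big)=0,\qquad\|u-u_0\|\le Ce^{-\beta K},\qquad\|u\|\le\beta/2.$$
It depends continuously on $G$, and is odd if $F$ is even.
\end{theorem}
\begin{proof}
On the ball $\|R\|\le4e^{-\beta K}$ in $V$, consider the map
$$\Psi(R):=R-P_J\big(F(\theta+u_0+SR)+G\big)\in V.$$
It is defined for large $K$, since then $\|u_0+SR\|\le\beta/2$. By Lemma \ref{Lem:Inverse} and the Lipschitz bound for $F'(\theta+u)$, the derivative of $\Psi$ has norm at most $Ce^{-\beta K}\le\frac12$. By Lemma \ref{Lem:Residual}, $\|\Psi(0)\|\le Ce^{-2\beta K}+\|G\|\le2e^{-\beta K}$. So $\Psi$ is a contraction of the ball into itself. Its fixed point $R$ is continuous in $G$, and we take $u=u_0+SR$.
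\end{proof}

\section{Main definitions and results}\label{Sec:Main}
We treat closed curves first, and then regard an arc as an even closed curve.

\begin{definition}
A \emph{trigonometric curve} of degree at most $d$ is a map $T:\R\to\R^n$ whose components are real trigonometric polynomials of degree at most $d$.
\end{definition}

\begin{theorem}\label{Thm:Closed}
Let $F:\R\to\R^n$ be $2\pi$-periodic and holomorphic near the strip $|\im\theta|\le\log\rho$, with image in no hyperplane. There is a constant $C$ such that for all large $d$ and every integer $1\le\mu\le\kappa d-C\log d$ there are a trigonometric curve $T$ of degree at most $d$ and a real trigonometric polynomial $u$ with
$$|F(\theta+u(\theta))-T(\theta)|\le\rho^{-\kappa d}\qquad(\theta\in\R).$$
The left side vanishes whenever $\theta+u(\theta)\in\frac\pi\mu\Z$. As $d\to\infty$, $u\to0$ and $T\to F$ in $C^2$. If $F$ is even, then $T$ is even and $u$ is odd.
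\end{theorem}
\begin{proof}
Choose $a,b,\beta$ as in Section \ref{Sec:Osc} with $b>\log\rho$, and put
$$K:=\Big\lceil\frac{3\log d}{\beta}\Big\rceil,\qquad p:=\Big\lfloor\frac{d-2K}{n-1}\Big\rfloor,\qquad m:=np-2K.$$
Then $e^{-\beta K}\le d^{-3}$ and $m=\kappa d-O(\log d)$. We choose the constant in the statement so that $\mu\le m-3K$.

Let $\mathcal T$ be the space of trigonometric curves of degree at most $\mu$ with no term in $\sin\mu\theta$. An element of $\mathcal T$ takes arbitrary prescribed values at the $2\mu$ nodes $\theta_l=\pi l/\mu$, and is determined by them. Its Fourier coefficients are bounded by the largest of these values, and it is even when the values are symmetric. Put $\delta:=d^2e^{-bm}$. Let $\mathcal B$ be the compact convex set of $G\in\mathcal T$ with $\max_\R|G|\le\delta$ which are even if $F$ is even. For $G\in\mathcal B$ and large $d$,
$$\|G\|\le(2\mu+1)\delta e^{b\mu}\le5d^3e^{-3\beta K}\le e^{-\beta K}.$$
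Theorem \ref{Thm:Gap} therefore gives a $u$, and we can write
\begin{equation}\label{Eq:Split}
F(\theta+u)+G=T+E,
\end{equation}
where $T$ has degree less than $(n-1)p+2K\le d$ and $E$ has spectrum in $\{|k|>m\}$. Since $\|E\|\le C$ and $\|u-u_0\|\le Cd^{-3}$, on the real line we have
\begin{equation}\label{Eq:Real}
|E^{(j)}|\le Cd^je^{-bm},\qquad|u^{(j)}|\le Cd^{-3}\qquad(j=0,1,2).
\end{equation}
In particular $\theta\mapsto\theta+u(\theta)$ is a diffeomorphism. Let $\tau_l$ be the preimage of $\theta_l$. Define $\Theta(G)\in\mathcal T$ by
$$\Theta(G)(\theta_l)=G(\theta_l)-G(\tau_l)+E(\tau_l).$$
The map $\Theta$ is continuous, and its values are even if $F$ is even. By \eqref{Eq:Real} and Bernstein's inequality $|G'|\le\mu\delta$,
$$\max|\Theta(G)|\le(2\mu+1)\big(C\mu\delta d^{-3}+Ce^{-bm}\big)\le C\delta/d\le\delta.$$
By Brouwer's theorem $\Theta$ has a fixed point in $\mathcal B$. For this $G$ we have $G(\tau_l)=E(\tau_l)$, so \eqref{Eq:Split} gives $T(\tau_l)=F(\theta_l)$.

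Finally $|F(\theta+u)-T|\le|G|+|E|\le2d^2e^{-bm}$. This is at most $\rho^{-\kappa d}$ for large $d$, because $b>\log\rho$. Convergence in $C^2$ follows from \eqref{Eq:Split}, \eqref{Eq:Real} and $|G^{(j)}|\le\mu^j\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Apply Theorem \ref{Thm:Closed} to the even function $F(\theta)=\Gamma(\cos\theta)$. The functions $T(\theta)$ and $\cos(\theta+u(\theta))$ are even, periodic and analytic. So they equal $\x(\cos\theta)$ and $\sigma(\cos\theta)$, where $\x$ is a polynomial curve of degree at most $d$ and $\sigma$ is analytic on $[-1,1]$. As $u(0)=u(\pi)=0$, the map $\sigma$ fixes $\pm1$. Parts (a) and (b) follow at once.

If $f(\theta)=\phi(\cos\theta)$, then $f'$ vanishes at $0$ and $\pi$, and so $\max|\phi'|\le\frac\pi2\max|f''|$. Thus convergence in $C^2$ with respect to $\theta$ gives (c). In particular $\sigma'>0$ for large $d$.
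\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Plane}]
We may assume that $g$ is not affine. Apply Theorem \ref{Thm:Main} to $\Gamma(s)=(s,g(s))$ with a slightly larger $\rho'$. By (b) and (c), $x_1$ fixes $\pm1$ and is increasing. By (a), $|x_2-g(x_1)|\le(1+\max|g'|)(\rho')^{-2d}$.
\end{proof}

The construction also applies at a single point, which is the setting of \cite{B,R93}. The point may be flat or singular.

\begin{corollary}\label{Cor:Osculants}
Let $\Gamma$ be a real analytic map from a neighborhood of $0\in\R$ to $\R^n$, with image in no hyperplane. There is a constant $C$ such that for all large $d$ there are a real polynomial curve $\x$ of degree at most $d$ and a real analytic $\sigma(t)=t+O(t^2)$ with
$$\Gamma(\sigma(t))\equiv\x(t)\pmod{t^m},\qquad m\ge\kappa d-C.$$
\end{corollary}
\begin{proof}
After rescaling $t$, we may assume that $\Gamma$ is holomorphic for $|t|<e^a$, with $a>0$. Put $t=e^{i\theta}$ and $F(\theta)=\Gamma(t)$. Repeat Section \ref{Sec:Osc} with $u_0=\zeta$, $J=J_+$, $SR=v$ and $G=0$, letting $V$ consist of polynomials in $t$ with real coefficients. The estimates are unchanged, and $F(\theta+u)$ has no negative frequencies.

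The series $i^{-j}F^{(j)}$ and $i\zeta$ have real coefficients. Hence so do $i^{j+1}w_j$, $iv$ and $iu$. Also $u$ is divisible by $t^K$. Thus $F(\theta+u)=\Gamma(\sigma(t))$ with $\sigma(t)=te^{iu}$ real, and this series has no terms with exponent in $J_+$. Take $K=K_0$ and $p=\lfloor(d-2K)/(n-1)\rfloor$.
\end{proof}

For the lower bound we follow the method of Warren \cite{W}. He proved that $s\ge r$ real polynomials of degree at most $D$ in $r$ variables realize at most $(4eDs/r)^r$ sign vectors without zero entries. Replacing each polynomial $f$ by the pair $f\pm\delta$, for small $\delta$, shows that they realize at most $(8eDs/r)^r$ sign vectors in all.

\begin{proof}[Proof of Theorem \ref{Thm:Sharp}]
The map $\Gamma$ is holomorphic in $\E_\rho$. If its image lies in a line, then $e_d=0$. Otherwise we apply Theorem \ref{Thm:Main} in its affine span, where the factor is at least $\kappa$, with any smaller $\rho$. In both cases $\limsup e_d^{1/d}\le\rho^{-\kappa}$.

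For the reverse inequality, let $d$ be large and put
$$\mu:=\lceil\kappa d+\sqrt{d\log d}\,\rceil,\qquad N:=n\mu,\qquad r:=n(d+1)+\mu.$$
Then $N-r\ge\sqrt{d\log d}-n$. Let $s_1,\ldots,s_\mu$ be the zeros of $T_\mu$. Let $Q:\R^N\to\R^N$ send $\mu$ values in $\R^n$ at these points to the Chebyshev coefficients of their interpolant of degree less than $\mu$. It has norm at most $2$ for the maximum norm.

Condition on the $\xi_k$ with $k\ge\mu$. Then $Z:=Q(\Gamma(s_1),\ldots,\Gamma(s_\mu))$ is uniformly distributed in a box whose sides are all at least $\ell:=2\eps_0\rho^{-\mu}$. Let $L$ be a positive integer. If $e_d(\Gamma)<\ell/2L$, then $Z$ is within $\ell/L$, in the maximum norm, of the image $Y$ of
$$(\x,t_1,\ldots,t_\mu)\mapsto Q(\x(t_1),\ldots,\x(t_\mu)).$$
This is a polynomial map of degree at most $d+1$ in $r$ variables.

Cover the box by cubes of side $\ell$ whose total volume is at most $2^N$ times its own. Enlarge one such cube by $\ell/L$ on every side, and divide the result into closed cells of side $\ell/L$, using $N(L+3)$ hyperplanes. By Warren's bound, the part of $Y$ in the enlarged cube is covered by at most $(CdL)^r$ cells. The $(\ell/L)$-neighborhood of a cell has volume $(3\ell/L)^N$. Therefore
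$$\mathbb P\big(e_d(\Gamma)<\ell/2L\big)\le6^N(Cd)^rL^{r-N}\le e^{C'd\log d}L^{r-N}.$$
For $L=\lceil e^{A\sqrt{d\log d}}\rceil$ with $A$ a large constant, this is at most $e^{-d}$. By the Borel--Cantelli lemma, almost surely
$$e_d(\Gamma)\ge\rho^{-\kappa d}\,e^{-O(\sqrt{d\log d})}$$
for all large $d$.
\end{proof}

\begin{remark}
The gain does not come from one well chosen parametrization. For almost every $\Gamma$ in Theorem \ref{Thm:Sharp}, no fixed $\Gamma\circ\sigma$ has polynomial approximations of error $O((\rho')^{-d})$ with $\rho'>\rho$. If it did, it would be holomorphic in $\E_{\rho'}$, and Theorem \ref{Thm:Main} would contradict Theorem \ref{Thm:Sharp}. The parameter must change with the degree.
\end{remark}

\section{Smooth plane curves}\label{Sec:Smooth}
We now fix $d$ and $k$ with $3\le k\le2d-1$. Constants $c,C>0$ depend only on $d$ unless stated otherwise. We work with graphs of functions $g$.

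\begin{definition}
An interval $I$ is \emph{$\eps$-good} for $g$ if there are real polynomials $x_1,x_2$ of degree at most $d$, and a parameter interval which $x_1$ maps onto $I$ with $x_1'>0$, on which $|x_2-g(x_1)|\le\eps$ with $x_2=g(x_1)$ at both ends.
\end{definition}

If only the condition at the ends fails, adding an affine function of $x_1$ to $x_2$ restores it and at most doubles the error. If $|g''|\le2$, the chord shows that every interval of length at most $\sqrt\eps$ is $\eps$-good.

We begin by deforming the $d$-fold cover of the tangent line to a parabola.

\begin{lemma}\label{Lem:Parabola}
There is a $\delta\in(0,1]$ with the following property. If $\gamma(X)=X^2+\sum_{j=3}^{k-1}c_jX^j$ with $|c_j|\le\delta$, then there are real polynomials $X(t),Y(t)$ of degree at most $d$, with coefficients bounded by $C$, such that $X(0)=0$, $X'(0)\ge c$, and
$$\gamma(X(t))\equiv Y(t)\pmod{t^k}.$$
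\end{lemma}
\begin{proof}
Let $X_*:=\sum_{j=0}^{d-1}\binom{1/2}{j}t^{d-j}$. As $t\to\infty$ we have $X_*=t^d\sqrt{1+1/t}+O(1)$. So $X_*^2-t^{2d}-t^{2d-1}$ has degree at most $d$.

Write $X=\sum_{l=1}^da_lt^l$, and keep $a_d=1$ and $a_{d-1}=\frac12$ fixed. We ask that the coefficients of $t^{d+1},\ldots,t^{2d-2}$ in $\gamma(X)$ vanish. When all $c_j=0$, the polynomial $X_*$ is a solution. There the derivative of the coefficient of $t^{d+j}$ with respect to $a_l$ is $0$ for $l<j$ and $2$ for $l=j$. So the Jacobian in $a_1,\ldots,a_{d-2}$ is invertible, and the implicit function theorem gives a solution near $X_*$ for all small $c_j$. Its coefficient $a_1$ is near $\binom{1/2}{d-1}\ne0$, and replacing $t$ by $-t$ if necessary makes it positive.
\end{proof}

\begin{lemma}\label{Lem:Local}
Let $g$ be $C^k$ on $I=[x,x+h]$ with $|g^{(k)}|\le2$ and $g''(x)\ne0$. Suppose that $h\le c\lambda$ and
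$$|g^{(j)}(x)|\le|g''(x)|\,\lambda^{2-j}\qquad(3\le j<k).$$
Then $I$ is $\eps$-good for $\eps=C\big(1+|g''(x)|\lambda^{2-k}\big)h^k$.
\end{lemma}
\begin{proof}
On $I$, the function $g$ is within $h^k$ of its Taylor polynomial of degree $k-1$ at $x$. At the point $x+\delta\lambda X$, this polynomial equals an affine function of $X$ plus $\frac12g''(x)\delta^2\lambda^2\gamma(X)$, with $\gamma$ as in Lemma \ref{Lem:Parabola}. Take $X(t)$ and $Y(t)$ from that lemma. Since $X'$ is bounded below on an interval of fixed length to the right of $0$, the polynomial $x_1=x+\delta\lambda X$ maps some $[0,t_1]$ onto $I$, with $x_1'>0$ and $t_1\le Ch/\lambda\le1$. There $|\gamma(X)-Y|\le C(h/\lambda)^k$. Replacing $\gamma(X)$ by $Y$ in the Taylor polynomial gives $x_2$.
\end{proof}

This estimate degenerates where $g''$ is small, and a smooth function may have infinitely many inflections. We first treat the case in which some derivative stays away from zero. The inequalities used are of Glaeser type; compare \cite{GG}.

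\begin{lemma}\label{Lem:FiniteType}
Let $g$ be $C^k$ on an interval $I$ of length at most $1$, with $|g^{(j)}|\le2$ for $2\le j\le k$. Suppose that $|g^{(l)}|\ge\frac12$ on $I$ for some $2\le l<k$. Then for $0<\eps\le1$, the interval $I$ can be divided into at most $C\eps^{-1/k}$ intervals which are $\eps$-good.
\end{lemma}
\begin{proof}
By Rolle's theorem, $g'',\ldots,g^{(l)}$ have at most $k^2$ zeros in all. After cutting at these, we may assume that none of them vanishes in the interior of $I$. Let $\Delta(x)$ be the distance from $x$ to the ends of $I$. We claim that in the interior
\begin{equation}\label{Eq:Harnack}
|g^{(j+1)}|\le C|g^{(j)}|/\Delta\qquad(2\le j\le l).
\end{equation}
This is clear for $j=l$. Suppose that it holds with $j+1$ in place of $j$. Integrating the logarithmic derivative shows that $|g^{(j+1)}|\ge c|g^{(j+1)}(x)|$ within distance $\Delta(x)/2$ of $x$. The function $|g^{(j)}|$ is positive and monotone. Moving a distance $\Delta(x)/2$ in the direction in which it decreases gives $|g^{(j)}(x)|\ge\frac c2\Delta(x)|g^{(j+1)}(x)|$. This proves \eqref{Eq:Harnack} by descending induction.

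For $j>l$ we have $|g^{(j)}|\le4|g^{(l)}|$. Since $\Delta\le1$, it follows that $|g^{(j)}|\le C|g''|\Delta^{2-j}$ for all $3\le j<k$. So Lemma \ref{Lem:Local} applies at $x$ with $\lambda=c\Delta(x)$, and gives an error at most $C\Delta(x)^{2-k}h^k$. Consequently $[x,x+h]$ is $\eps$-good provided that
$$\Delta(x)\ge\sqrt\eps\qquad\text{and}\qquad h\le c\,\eps^{1/k}\Delta(x)^{1-2/k}.$$
Note that these conditions imply $h\le c\Delta(x)$.

The set $\{\Delta\le\sqrt\eps\}$ is covered by two $\eps$-good intervals, using chords. For $\nu\ge0$, the set $\{2^\nu\sqrt\eps\le\Delta\le2^{\nu+1}\sqrt\eps\}$ is a union of two intervals of length at most $2^\nu\sqrt\eps$. By the above, it can be divided into at most $C2^{2\nu/k}$ intervals which are $\eps$-good. It is empty unless $2^\nu\le\eps^{-1/2}$, and summing over $\nu$ gives the lemma.
\end{proof}

The general case follows from a decomposition of the kind used by Fefferman and Phong \cite{FP}.

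\begin{theorem}\label{Thm:Graph}
Let $g\in C^k[0,1]$ satisfy $|g^{(j)}|\le1$ for $2\le j\le k$. For $0<\eps\le1$, the interval $[0,1]$ can be divided into at most $C\eps^{-1/k}$ intervals which are $\eps$-good.
\end{theorem}
\begin{proof}
Put
$$r(x):=\max\Big\{\eps^{1/k},\ \max_{2\le j<k}|g^{(j)}(x)|^{1/(k-j)}\Big\}\le1.$$
Starting from $0$, divide $[0,1]$ into consecutive intervals $I=[x,x+r(x)/4]$, the last of which may be shorter. The corresponding values $r=r(x)$ add up to at most $5$. It is therefore enough to divide each $I$ into at most $Cr\eps^{-1/k}$ intervals which are $\eps$-good.

Let $\tilde g(y):=r^{-k}g(x+ry)$, on an interval of length at most $\frac14$. The tolerance for $\tilde g$ is $\tilde\eps:=\eps r^{-k}\le1$. We have $|\tilde g^{(k)}|\le1$, and $|\tilde g^{(j)}(0)|\le1$ for $2\le j<k$. By Taylor's formula,
$$|\tilde g^{(j)}(y)-\tilde g^{(j)}(0)|\le e^{1/4}-1<\tfrac12\qquad(2\le j<k).$$
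If $r=\eps^{1/k}$, then $\tilde\eps=1$ and one chord suffices. Otherwise $|\tilde g^{(l)}(0)|=1$ for some $2\le l<k$, and Lemma \ref{Lem:FiniteType} gives at most $C\tilde\eps^{-1/k}=Cr\eps^{-1/k}$ intervals.
\end{proof}

The circle shows that the order can never exceed $2d$. This fact is surely known, and holds for every $d\ge1$.

\begin{lemma}\label{Lem:Circle}
For $\eps\le c$, a polynomial arc of degree at most $d$ lying within $\eps$ of the unit circle has length at most $C\eps^{1/2d}$.
\end{lemma}
\begin{proof}
Parametrize the arc on $[0,1]$, and put $z=x_1+ix_2$ and $P=x_1^2+x_2^2-1$. Then $|P|\le3\eps$ on $[0,1]$, and so $|P(t)|\le C\eps\max(1,|t|)^{2d}$ for all $t\in\C$. At a zero of $z$ we have $P=-1$, so every zero has modulus at least $c\eps^{-1/2d}\ge2$. Hence $|z'/z|\le C\eps^{1/2d}$ on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Smooth}]
Divide $\Gamma$ into finitely many arcs, each of which is, in suitable affine coordinates, the graph of a function satisfying the hypothesis of Theorem \ref{Thm:Graph}. Apply that theorem with $\eps=C_\Gamma N^{-k}$, for a large constant $C_\Gamma$ depending on $\Gamma$. This gives at most $N$ pieces, and they join because each has its ends on $\Gamma$. Matching points with equal abscissas defines $\sigma$. The finitely many $N$ for which $\eps>1$ are covered by enlarging the constant.

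By Lemma \ref{Lem:Circle}, approximating a semicircle to within $\eps$ in degree $d'$ requires at least $c\eps^{-1/2d'}$ pieces. So the rate $N^{-k}$ forces $2d'\ge k$. For odd $k$ this means $d'\ge(k+1)/2$.
\end{proof}

\section{Examples}\label{Sec:Examples}

\begin{example}[Ovals of algebraic curves]
Let $X\subset\C^n$ be a smooth irreducible real algebraic curve which lies in no hyperplane and is hyperbolic as a Riemann surface. A compact component $\mathcal C$ of $X(\R)$ is fixed by an isometric reflection, so it is a closed geodesic. Let $\ell$ be its length for the metric of curvature $-1$. The covering of $X$ associated to $\mathcal C$ is the annulus $\{|\im\theta|<\pi^2/\ell\}/2\pi\Z$, and its real axis parametrizes $\mathcal C$. By Theorem \ref{Thm:Closed}, there are trigonometric curves of degree $d$ within
$$\exp\Big(-\Big(\frac n{n-1}\cdot\frac{\pi^2}{\ell}-o(1)\Big)d\Big)$$
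of $\mathcal C$. Theorem \ref{Thm:Sharp} says nothing about an individual curve, and we do not know whether this rate is exact for a general $X$ of large degree.
\end{example}

\begin{example}[The last order in low degree]
In proving Theorem \ref{Thm:Graph}, we used the assumption $k\le2d-1$ only in Lemma \ref{Lem:Parabola}. For $k=2d$, that lemma is a uniform version of Rababah's conjecture, and it is elementary for $d\le3$. For $d=2$ take $X=t-\frac12c_3t^2$. For $d=3$ take $X=t+a_2t^2+a_3t^3$. The coefficients of $t^4$ and $t^5$ in $\gamma(X)$ vanish when $a_3=-\frac12(a_2^2+3c_3a_2+c_4)$ and
$$a_2^3+\tfrac32c_3a_2^2+\big(\tfrac92c_3^2-3c_4\big)a_2+\tfrac32c_3c_4-c_5=0.$$
This monic cubic has a real root, which is bounded because its coefficients are. So quadratic and cubic splines achieve the rates $N^{-4}$ and $N^{-6}$ on all regular plane curves of class $C^4$ and $C^6$, respectively. For larger even $k$, our results show that the least degree is $k/2$ or $k/2+1$.
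\end{example}

\end{document}
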